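\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\scope}{sc}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\poly}{poly}

\title{The Cost of Symmetry in the Ideal Proof System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawar, Gr\"adel, Kullmann and Pago introduced symmetric proofs in the Ideal Proof System (IPS) and showed that a degree-$k$ refutation of a system $\F$ can be made symmetric in size $O(|\F|^k)$. We prove that the exponent is optimal up to a constant factor, even if the degree is allowed to grow to $|\F|^{\Omega(1)}$. This separates the two systems exponentially in that range of degrees. At unrestricted degree, we show that symmetric IPS does not simulate IPS unless Blum integers are easy to factor. Some assumption is needed: in characteristic zero, any superpolynomial lower bound for symmetric refutations of CNFs implies $\VP\neq\VNP$. Linear and non-linear symmetric refutations turn out to be polynomially equivalent in characteristic zero and exponentially separated in every positive characteristic. Finally, we replace the exponential upper bounds for the pigeonhole principle and the Cai-F\"urer-Immerman equations by optimal ones, which are linear in the size of the instance.
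\end{abstract}

\section{Introduction}

In the \emph{Ideal Proof System} (IPS) of Grochow and Pitassi~\cite{GP}, a refutation is a single algebraic circuit witnessing that $1$ lies in the ideal of the axioms. A superpolynomial lower bound for refutations of CNFs would separate $\VP$ from $\VNP$, so most work concerns restricted circuits~\cite{FSTW,HLT}. Dawar, Gr\"adel, Kullmann and Pago~\cite{DGKP} proposed \emph{symmetry} as such a restriction: if the axioms are invariant under a group $\Gamma$, the circuit has to be invariant too. Exponential lower bounds are known for symmetric circuits~\cite{DW,DPS}, and one may hope to transfer them to proofs.

Their general simulation theorem states that, if the characteristic does not divide $|\Gamma|$, a degree-$k$ refutation of $\F$ can be replaced by a symmetric one of size $O(|\F|^k)$. They also give symmetric refutations of size $O(3^nn)$ for the pigeonhole principle, and symmetric linear refutations of size $O(2^{|E|})$ for the Cai-F\"urer-Immerman (CFI) equations. They ask for matching lower bounds, for an exponential gap between linear and non-linear symmetric proofs, and for a symmetric version of the link with $\VNP$. Whether symmetry helps to prove lower bounds for IPS is asked again in~\cite{DDPS}. We know of no earlier superpolynomial size lower bound that is caused by the symmetry requirement.

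Our first contribution shows that the simulation theorem is optimal. We construct CNFs with refutations of degree $O(k)$ and only $O(k)$ gates, whose symmetric refutations need size $|\F|^{\Omega(k)}$ at all degrees up to $|\F|^{\Omega(1)}$ (Theorem~\ref{thm:degree}). The bound is unconditional, and it is exponential when $k$ is a small power of $|\F|$.

The second contribution concerns unrestricted degree. Every split formula has an encoding for which symmetric IPS enjoys feasible interpolation (Theorem~\ref{thm:interpolation}). Hence symmetric IPS is not polynomially bounded unless $\NP\subseteq\Ppoly$, and it does not simulate IPS, or even Frege, unless Blum integers are easy to factor. These statements are conditional, and in characteristic zero they must remain so until $\VP\neq\VNP$ is proved. Indeed, we show that if $\VP=\VNP$, then every invariant unsatisfiable CNF has a symmetric refutation of polynomial size (Corollary~\ref{cor:barrier}). Moreover, refutations of polynomial degree and polynomial \emph{orbit size} always exist. So the usual method for symmetric lower bounds, which bounds the orbit size, succeeds up to degree $|\F|^{\Omega(1)}$ and fails from some degree $|\F|^{O(1)}$ on.

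Thirdly, we answer the questions about linearity and about the two concrete families. The lower bounds asked for in~\cite{DGKP} do not hold, since both families have symmetric linear refutations of linear size. An exponential gap between linear and non-linear refutations does exist, for other instances, and only in positive characteristic. The table compares the bounds.

\begin{center}\small
\begin{tabular}{l|c|c}
 & \textbf{Known from~\cite{DGKP}} & \textbf{This paper}\\\hline
Symmetrising degree $k$ & $O(|\F|^k)$ & $|\F|^{\Omega(k)}$ is necessary\\
Symmetrising any degree & factor $|\Gamma|$ & superpolynomial if factoring is hard\\
Arbitrary CNFs, char.\ $0$ & refutations exist & polynomial if $\VP=\VNP$\\
Linearising, char.\ $0$ & linear refutations exist & polynomial overhead\\
Linearising, char.\ $p$ & may be impossible & may be possible but exponential\\
CFI, linear refutations & $O(2^{|E|})$ & $\Theta(|E|)$\\
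Pigeonhole principle & $O(3^n n)$ & $\Theta(n^3)$
\end{tabular}
\end{center}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $e_k$ for the $k$-th elementary symmetric polynomial. The notions below are those of~\cite{DGKP}.

\subsection{Symmetric circuits}

Algebraic circuits have $+$- and $\times$-gates of unbounded fan-in. The \emph{size} of a circuit is its number of gates, and its \emph{degree} is the largest degree of a polynomial computed at a gate. If $\Gamma$ permutes the variables, a circuit is \emph{$\Gamma$-symmetric} when each $\gamma\in\Gamma$ extends to an automorphism of it. The circuits we construct have gates indexed by $\Gamma$-sets and equivariant wiring, and so they are symmetric.

Given a symmetric circuit, merge, from the inputs upwards, gates with the same label and the same multiset of children. The resulting \emph{reduced} circuit may have parallel wires. It is no larger and computes the same polynomial. The group $\Gamma$ acts on its gates, and $\gamma h$ computes the image under $\gamma$ of the polynomial computed by $h$ (cf.~\cite{AD}). The \emph{orbit size} is the size of a largest orbit of this action. We often identify a gate with its polynomial.

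\subsection{Symmetric IPS proofs}

Let $\F\subseteq\bbF[X]$ be a finite $\Gamma$-invariant set of \emph{axioms}, and let $|\F|$ count its variables and axioms. Each axiom $f$ has a \emph{placeholder} variable $y_f$, with $\gamma y_f=y_{\gamma f}$. A polynomial $D(\vec x,\vec y)$ \emph{derives} $g$ if $D(\vec x,\vec 0)=0$ and $D(\vec x,\vec f)=g$. A \emph{certificate} is a polynomial that derives $1$, and a \emph{(symmetric) refutation} is a (symmetric) circuit for a certificate. It is \emph{linear} if the certificate has the form $\sum_f g_f(\vec x)y_f$. In~\cite{DGKP} sizes are rounded up to $|\F|$; we just count gates.

A CNF stands for the system consisting of $\prod_{\ell\in C}(1-\ell)$ for each clause $C$ and the \emph{Boolean axiom} $x^2-x$ for each variable. In characteristic $0$ and over finite fields, IPS $p$-simulates Frege~\cite{GP}.

\section{Lower bounds}

\subsection{Framed formulas}

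Both lower bounds of this section rest on one way of adding symmetry to a formula. Let $\Phi$ be a CNF. Let $\Sigma$ be a set of \emph{sites}, and give each variable $\xi$ of $\Phi$ a \emph{scope} $\scope(\xi)\subseteq\Sigma$. The scope of an axiom is the union of the scopes of its variables. For a finite set $\Omega$, call the elements of $\Omega^\Sigma$ \emph{frames}.

The \emph{framed formula} $\Phi^\Omega$ has variables $x_{\xi,\nu}$ for $\nu\in\Omega^{\scope(\xi)}$. For every frame $\omega$, it contains the copy of $\Phi$ in which $\xi$ is replaced by $x_{\xi,\omega|\scope(\xi)}$. Its placeholders are thus $y_{\tau,\nu}$, for $\tau$ an axiom of $\Phi$ and $\nu\in\Omega^{\scope(\tau)}$. If all scopes are bounded, $\Phi^\Omega$ has size $|\Phi|\cdot|\Omega|^{O(1)}$. It is invariant under
\[
\Gamma=\Alt(\Omega)^\Sigma .
\]
An ordinary refutation may fix one frame and refute $\Phi$ there. A symmetric refutation cannot, because its gates see few sites. The following is a variant of the support theorems of~\cite{AD,DW}.

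\begin{lemma}\label{lem:support}
Let $|\Omega|=n\ge5$. For a gate $h$ of a reduced $\Gamma$-symmetric circuit of orbit size at most $s$, let $S(h)$ be the set of sites whose factor of $\Gamma$ does not fix $h$. Then $S(\gamma h)=S(h)$ for all $\gamma\in\Gamma$, and $|S(h)|\le2\log s/\log n$.
\end{lemma}
\begin{proof}
The first claim holds because the factors are normal. Let $H$ be the stabiliser of $h$, and order the sites. Let $A_\sigma$ be the projection to the factor at $\sigma$ of the elements of $H$ that are trivial before $\sigma$. Define $B_\sigma$ likewise from the elements that are trivial after $\sigma$. We have $|H|=\prod|A_\sigma|=\prod|B_\sigma|$, and proper subgroups of $\Alt_n$ have index at least $n$. Hence $A_\sigma=B_\sigma=\Alt_n$ for all but $2\log s/\log n$ sites. At such a site, commutators of elements of the two kinds are trivial elsewhere, and they generate the factor because $\Alt_n$ is perfect.
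\end{proof}

\subsection{Optimality of the simulation in bounded degree}

\begin{theorem}\label{thm:degree}
There is an $\varepsilon>0$ such that, for infinitely many $k$ and all $n\ge k$, there is a CNF $T_{k,n}$ of bounded width and size $n^{O(1)}$, invariant under a direct power $\Gamma$ of $\Alt_n$, with the following properties over every field whose characteristic does not divide $|\Gamma|$.
\begin{enumerate}
\item $T_{k,n}$ has an IPS refutation of size $O(k)$ and degree $O(k)$.
\item Every $\Gamma$-symmetric refutation of $T_{k,n}$ whose certificate has degree at most $n-2$ has orbit size at least $n^{\varepsilon k}$.
\end{enumerate}
\end{theorem}

The hypothesis on the field is exactly that of the simulation theorem~\cite[Section~4.2]{DGKP}, which gives a symmetric refutation of degree $O(k)$ and size $n^{O(k)}$. So for $n$ large compared with $k$, the optimal size at that degree is $|T_{k,n}|^{\Theta(k)}$. With $n=k^2$ we obtain an exponential separation that survives a quadratic increase in degree.

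The formula $T_{k,n}$ is a framed Tseitin formula on a high-dimensional expander. A small symmetric certificate is a combination of homomorphism polynomials of small width. In low degree these are linearly independent, so we can define a linear functional on them that kills all consequences of the axioms. The proof is in Appendix~\ref{app:degree}.

\subsection{Feasible interpolation in unrestricted degree}

Let $A(\vec p,\vec a)\wedge B(\vec p,\vec b)$ be an unsatisfiable conjunction of CNFs that share only the variables $\vec p$. An \emph{interpolant} is a Boolean function of $\vec p$ that is $1$ where $A$ is satisfiable and $0$ where $B$ is satisfiable. Extracting small interpolants from refutations is a classical lower bound method~\cite{Kra}. It was recently applied to IPS over read-once oblivious branching programs~\cite{HLT}. It is not expected to work for general IPS, but symmetry makes it work with no restriction on depth or degree.

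\begin{theorem}\label{thm:interpolation}
From $A$ and $B$ one can construct in polynomial time an unsatisfiable CNF $\widehat A\wedge B$, invariant under a direct power $\Gamma$ of $\Alt_8$, such that the following hold.
\begin{enumerate}
\item If $A\wedge B$ has a Frege refutation of size $t$, then $\widehat A\wedge B$ has one of size $\poly(t+|A|+|B|)$.
\item If $\widehat A\wedge B$ has a $\Gamma$-symmetric IPS refutation of size $s$ over a finite field $\bbF_q$, then $A\wedge B$ has an interpolant with a Boolean circuit of size $\poly(s+|A|+|B|+\log q)$.
\end{enumerate}
\end{theorem}

The formula $\widehat A$ hides the witness $\vec a$ so well that a small symmetric circuit can be evaluated on a satisfying assignment without knowing one. The proof is in Appendix~\ref{app:interpolation}.

\begin{corollary}\label{cor:conditional}
Work over a fixed finite field, or over $\bbQ$ with the convention that denominators in a circuit of size $s$ have at most $2^s$ bits.
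\begin{enumerate}
\item Unless Blum integers can be factored by polynomial-size circuits, symmetric IPS does not $p$-simulate Frege on invariant CNFs, and so does not $p$-simulate IPS.
\item Unless $\NP\subseteq\Ppoly$, some family of invariant unsatisfiable CNFs has no symmetric refutations of polynomial size.
\end{enumerate}
\end{corollary}
\begin{proof}
A refutation over $\bbQ$ can be reduced modulo a prime of $O(s)$ bits that divides no denominator. So Theorem~\ref{thm:interpolation} applies in both settings.

(1) A simulation would give interpolants of size polynomial in the size of Frege refutations. Bonet, Pitassi and Raz~\cite{BPR} proved that this yields polynomial-size circuits for factoring Blum integers.

(2) Suppose that there is no such family. Taking the trivial group, every unsatisfiable CNF has an IPS refutation over a finite field with a description of polynomial length. Such refutations can be checked by identity testing, hence by polynomial-size Boolean circuits. So there is a polynomial-size CNF $B(\vec p,\vec b)$ that is satisfiable exactly when $\vec p$ encodes an unsatisfiable CNF. Let $A(\vec p,\vec a)$ state that $\vec a$ satisfies the CNF encoded by $\vec p$. The interpolant from Theorem~\ref{thm:interpolation} decides satisfiability.
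\end{proof}

\section{Linear symmetric proofs}

Without symmetry, linear IPS $p$-simulates IPS~\cite{FSTW}. In characteristic zero this remains true with symmetry. The parameter $t$ below is polynomial for CNFs, and for any axioms given as sums of monomials.

\begin{theorem}\label{thm:linear}
Let $\bbF$ have characteristic $0$, and let the axioms of $\F$ be computed by a symmetric circuit of size $t$ with one output per axiom. If $\F$ has a symmetric refutation of size $s$, then it has a symmetric linear refutation of size $O(s^3+t)$.
\end{theorem}
\begin{proof}
Take two copies of the refutation, computing $g^0=g(\vec x,\vec0)$ and $g^1=g(\vec x,\vec f)$ for each gate $g$. We build $L_g$, linear in $\vec y$, that derives $g^1-g^0$. For a placeholder $g$ let $L_g=g$, and for other inputs let $L_g=0$. For a sum, add the $L_h$ over the children $h$. For a product, let
\[
L_g=\sum_{h}L_h\int_0^1\prod_{h'\ne h}\bigl((1-\tau)h'^{\,0}+\tau h'^{\,1}\bigr)\,d\tau ,
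\]
where $h,h'$ range over the children of $g$. This is correct by the product rule applied to $\prod_h((1-\tau)h^0+\tau h^1)$. Each integrand has degree less than $s$ in $\tau$, so the integral is a fixed linear combination of its values at $\tau=1,\dots,s$. The construction is equivariant and uses $O(1)$ gates for each triple $(g,h,\tau)$. At the output gate, $g^1-g^0=1$.
\end{proof}

In positive characteristic, symmetric linear refutations need not exist~\cite[Section~4.1]{DGKP}. They can also exist and be exponentially large. The proof of the following is in Appendix~\ref{app:charp}.

\begin{theorem}\label{thm:charp}
For every prime $p$ there are quadratic systems $\F_n$ of size $O(n^2)$, invariant under $\bbZ_p\wr\Sym_n$, such that over every field of characteristic $p$ the following hold. The system $\F_n$ has a symmetric refutation of constant size. It has symmetric linear refutations, and for $n\ge10$ all of these have orbit size at least $2^{n/4}$.
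\end{theorem}

\section{Upper bounds}

\subsection{The Cai-F\"urer-Immerman equations}

Let $G=(V,E)$ be a connected $3$-regular graph and $u\in V$. The CFI system of~\cite[Section~6.1]{DGKP} has variables $x^e_0,x^e_1$ over $\bbF_2$ for $e\in E$. Besides the Boolean axioms, it has the axioms $x^e_0+x^e_1+1$, with placeholders $y_e$, and
\[
x^e_i+x^f_j+x^g_k+i+j+k+[v=u]\qquad(v\in V,\ E(v)=\{e,f,g\},\ i,j,k\in\bbF_2),
\]
with placeholders $y_{v,ijk}$. The group consists of the vectors $\pi\in\bbF_2^E$ of even weight on each $E(v)$, and it acts by $x^e_i\mapsto x^e_{i+\pi_e}$.

\begin{theorem}\label{thm:cfi}
The CFI system has a symmetric linear refutation of constant depth and size $O(|E|)$. Every refutation has size $\Omega(|E|)$.
\end{theorem}
\begin{proof}
Order $E$, put $m_e=x^e_0+x^e_1$, and consider
\[
C=\sum_{v\in V}\ \prod_{d\notin E(v)}m_d\sum_{i,j,k}x^e_ix^f_jx^g_k\,y_{v,ijk}\ +\ \sum_{e\in E}y_e\prod_{d<e}m_d .
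\]
The group fixes all $m_e$ and $y_e$ and permutes the eight inner summands at each vertex. So this expression is a symmetric circuit with $O(|E|)$ gates.

Substitute the axioms, and put $w_e=\sum_i x^e_i(x^e_i+i)$. The summand for $v$ becomes
\[
\sum_{e\in E(v)}w_e\prod_{d\ne e}m_d+[v=u]\prod_dm_d .
\]
Every edge has two ends, so the sum over $v$ is $\prod_dm_d$. The second sum in $C$ telescopes to $\prod_dm_d+1$. The total is $1$.

Deleting the axioms at any one vertex leaves a satisfiable system. So every refutation reads at least $|V|$ placeholders.
\end{proof}

\subsection{Pigeonhole principle}

We need a symmetric way to prove that a sum of $N$ Boolean values lies in $\{0,\dots,N\}$.

\begin{lemma}\label{lem:count}
Let $Z=z_1+\dots+z_N$ and $K\le N+1$. Then
\[
\prod_{r=0}^{K-1}(Z-r)-K!\,e_K(\vec z)=\sum_{j=1}^N(z_j^2-z_j)H_j(\vec z).
\]
Over a field with at least $N$ elements, the family $(H_j)$ is computed by a $\Sym_N$-symmetric circuit of constant depth and size $O(N^3)$.
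\end{lemma}
\begin{proof}
Let $e_k^{(j)}$ be the elementary symmetric polynomial in the variables other than $z_j$, with $e^{(j)}_{-1}=0$. Comparing monomials gives
\[
(Z-k)e_k-(k+1)e_{k+1}=\sum_j(z_j^2-z_j)e^{(j)}_{k-1}.
\]
Multiply by $k!\prod_{r=k+1}^{K-1}(Z-r)$ and sum over $0\le k<K$. The left side telescopes as required. By Ben-Or's interpolation (see~\cite{SW}), each $e^{(j)}_k$ is a linear combination of the products $\prod_{i\ne j}(1+\tau z_i)$ for $N$ fixed values of $\tau$.
\end{proof}

The system $\mathrm{PHP}(n+1,n)$ has Boolean variables $x_{ij}$ for $i\in[n+1]$ and $j\in[n]$. Its axioms are $\sum_jx_{ij}-1$ for each $i$, and the \emph{hole axioms} $x_{ij}x_{i'j}$ for $i\ne i'$. Its group is $\Sym_{n+1}\times\Sym_n$. Short constant-depth algebraic proofs are known without symmetry~\cite{GH}. We observe that the classical passage to subset sum (cf.~\cite{IPS99}) respects the symmetries.

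\begin{theorem}\label{thm:php}
In characteristic $0$ or greater than $n+1$, $\mathrm{PHP}(n+1,n)$ has a symmetric linear refutation of constant depth and size $O(n^3)$. Every symmetric refutation has size $\Omega(n^3)$.
\end{theorem}
\begin{proof}
Put $z_j=\sum_ix_{ij}$ and $Z=\sum_jz_j$. We have
\[
z_j^2-z_j=\sum_i(x_{ij}^2-x_{ij})+2\sum_{\{i,i'\}}x_{ij}x_{i'j},
\]
so this polynomial is derived by the corresponding linear form $Y_j$ in the placeholders. The sum $Y$ of the placeholders of the pigeon axioms derives $Z-n-1$. Write $\prod_{r=0}^n(Z-r)=(n+1)!+(Z-n-1)\,q(Z)$. By Lemma~\ref{lem:count} with $N=n$ and $K=n+1$,
\[
\frac1{(n+1)!}\Bigl(\sum_jH_j(\vec z)\,Y_j-q(Z)\,Y\Bigr)
\]
is a certificate. The resulting circuit is symmetric and has size $O(n^3)$.

Every refutation reads the placeholder of a hole axiom. These form one orbit of size $n\binom{n+1}2$.
\end{proof}

\subsection{Arbitrary CNFs}

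Grochow and Pitassi~\cite{GP} showed that every unsatisfiable CNF has a certificate in $\VNP$. We show that the hard part of the certificate can be confined to one universal polynomial, whose arguments are easy invariants.

\begin{theorem}\label{thm:vnp}
There is a family $(G_N)\in\VNP$ over $\bbQ$ with the following property. In characteristic $0$, every $\Gamma$-invariant unsatisfiable CNF $\F$ has a certificate
\[
\theta_0-G_N(\theta_1,\dots,\theta_r),
\]
where $N\le\poly(|\F|)$ and each $\theta_i(\vec x,\vec y)$ has a $\Gamma$-symmetric circuit of constant depth and polynomial size.
\end{theorem}

\begin{proof}
We may assume that clauses are non-empty and do not repeat variables. Call an equivariant family of polynomials \emph{cheap} if it is derived by a symmetric circuit of constant depth and polynomial size.

\emph{A quadratic form.} Let $Z_C=\sum_{\ell\in C}(1-\ell)$ for each clause $C$. By Lemma~\ref{lem:count} with $K=|C|$, the family $\prod_{r<|C|}(Z_C-r)$ is cheap. Let $J$ consist of the variables $x$ and the pairs $(C,r)$ with $1\le r<|C|$, and put $N=|J|$. Let $z_x=x$. Let $z_{C,r}$ be the polynomial in $Z_C$ of degree less than $|C|$ that is the indicator of $Z_C\ge r$ on $\{0,\dots,|C|-1\}$. Then the families $z_j^2-z_j$ and $Z_C-\sum_rz_{C,r}$ are cheap, since each member is a Boolean axiom or a univariate multiple of $\prod_{r<|C|}(Z_C-r)$.

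Put $z_0=1$. Regard each $Z_C-\sum_rz_{C,r}$ as a linear form in the $z_j$, $j\in J\cup\{0\}$, and write the sum of the squares of these forms as
\[
Q(\vec z)=\sum_{j,j'}A_{jj'}z_jz_{j'},
\]
with $A$ a $\Gamma$-invariant integer matrix. Give the $z_j$, $j\in J$, arbitrary values in $\{0,1\}$. Some clause is false, and its linear form is then positive. There are at most $2N$ clauses, each of width at most $N$. So $Q$ takes a value in $[W]$, where $W=2N^3$.

Let $d=(N+1)^2$, and define the invariants
\[
p_a=\sum_{j\in J}z_j^a\quad(a\in[N]),\qquad Z=p_1,\qquad M_{ab}=\sum_{j,j'}A_{jj'}z_j^az_{j'}^b\quad(a,b\in[d]).
\]
The polynomials $z_j^a-z_j$ and $Q(\vec z)$ are cheap. Hence $p_a-Z$ and $M_{ab}$ are cheap. By Lemma~\ref{lem:count}, so is $P(Z)=\prod_{r=0}^N(Z-r)$. Let $D_a$, $D_{ab}$ and $D$ be the respective derivations.

\emph{An identity.} Take new variables $u_1,\dots,u_N$ and $\mu_{ab}$. For $S\subseteq[N]$ put
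\begin{align*}
R_S(T)&=T\prod_{j\notin S}(T-u_j),\qquad \rho_S=R_S(1)\prod_{j\in S}R_S(u_j),\\
E_S(T)&=\rho_S-\bigl(R_S(1)-R_S(T)\bigr)\prod_{j\in S}\bigl(R_S(u_j)-R_S(T)\bigr).
\end{align*}
Then $E_S(0)=0$, $E_S(1)=\rho_S$ and $E_S(u_j)=\rho_S\cdot[j\in S]$. Write $E_S(T)=\sum_{a=1}^dc_{S,a}(\vec u)T^a$, and define
\[
\Psi(\vec u,\vec\mu)=\sum_{S\subseteq[N]}\ \prod_{j\in S}u_j\prod_{j\notin S}(1-u_j)\prod_{k=1}^W\Bigl(\rho_S^2-\frac1k\sum_{a,b}c_{S,a}c_{S,b}\,\mu_{ab}\Bigr).
\]
Identify $J$ with $[N]$ in any way, and substitute $\vec u=\vec z$ and $\vec\mu=\vec M$. The sum over $a,b$ becomes $\sum A_{jj'}E_S(z_j)E_S(z_{j'})$. This is $\rho_S^2$ times the value of $Q$ at the indicator vector of $S$, a value in $[W]$. So every summand vanishes, and $\Psi(\vec z,\vec M)=0$. On the other hand, if $\vec u$ is Boolean, only its support $S$ contributes, and $\rho_S=1$. Thus $\Psi(\vec u,\vec0)=1$.

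Since $\Psi$ is symmetric in $\vec u$, we can write $\Psi=G_N(p_1(\vec u),\dots,p_N(\vec u),\vec\mu)$, where $p_a(\vec u)$ are the power sums. The polynomial $G_N$ depends only on $N$, and $\deg G_N\le\deg\Psi\le\poly(N)$.

\emph{The certificate.} All power sums of a Boolean vector equal its weight. Hence $G_N(T,\dots,T,\vec0)$ equals $1$ at $T=0,\dots,N$, and so it is $1+q(T)P(T)$ for some $q$ of polynomial degree. Consider
\[
1+q(Z)\bigl(P(Z)-D\bigr)-G_N\bigl(Z+D_1,\dots,Z+D_N,(D_{ab})\bigr).
\]
At $\vec y=\vec0$ this is $0$, by the choice of $q$. At $\vec y=\vec f$ it is $1-\Psi(\vec z,\vec M)=1$.

\emph{Membership in $\VNP$.} The summand of $\Psi$ has a circuit of polynomial size and degree in $\vec u$, $\vec\mu$ and the indicator vector of $S$; the $c_{S,a}$ are obtained by interpolation. To pass from $\Psi$ to $G_N$ we use the argument of Bl\"aser and Jindal~\cite{BJ}. The power sum map $p$ has an invertible Jacobian $\mathcal J$ at $\vec u_0=(1,\dots,N)$. So it has a formal inverse $U(\vec v)$, a tuple of power series in $\vec v-p(\vec u_0)$, and $G_N(\vec v,\vec\mu)=\Psi(U(\vec v),\vec\mu)$. Starting from $\vec u_0$, each step of the iteration $U\leftarrow U-\mathcal J^{-1}(p(U)-\vec v)$ gains one order of precision. Substitute the result of $\deg\Psi$ steps into each summand, and keep only the homogeneous components in $\vec v-p(\vec u_0)$ of degree at most $\deg\Psi$. This costs polynomially many gates, and the new summands add up to $G_N$.
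\end{proof}

\begin{corollary}\label{cor:barrier}
Let $\bbF$ have characteristic $0$, and let $\F$ be an invariant unsatisfiable CNF.
\begin{enumerate}
\item $\F$ has a symmetric refutation of constant depth, polynomial degree and polynomial orbit size.
\item If $\VP=\VNP$ over $\bbF$, then $\F$ has a symmetric linear refutation of polynomial size.
\end{enumerate}
\end{corollary}
\begin{proof}
Any circuit for $G_N$ can be placed on top of the circuits for the $\theta_i$, with all its gates fixed by $\Gamma$. For (1), use a sum of monomials. For (2), use a polynomial-size circuit and apply Theorem~\ref{thm:linear}.
\end{proof}

Theorem~\ref{thm:vnp} also answers the last question of~\cite{DGKP}, for a strict reading of symmetric $\VNP$. The certificate is a hypercube sum of a symmetric circuit of polynomial total size, and the summation variables are fixed by $\Gamma$.

\section{Conclusion and future work}

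The cost of symmetrising a degree-$k$ refutation is now known up to a constant factor in the exponent. In unrestricted degree our answer is conditional. Over $\bbQ$, and apart from the convention on constants in Corollary~\ref{cor:conditional}, a superpolynomial lower bound for symmetric refutations of CNFs follows from $\NP\not\subseteq\Ppoly$ and implies $\VP\ne\VNP$. We do not know whether it is equivalent to the latter, nor whether Corollary~\ref{cor:barrier} holds in positive characteristic.

Lower bounds for symmetric refutations of CNFs in constant depth, a direction proposed in~\cite{DDPS}, remain open. By Corollary~\ref{cor:barrier}, in characteristic zero they will have to use total size rather than orbit size.

\appendix

\section{The lower bound in bounded degree}\label{app:degree}

We prove Theorem~\ref{thm:degree}. The expansion in homomorphism polynomials adapts the method of~\cite{DPS}. The functional extends the usual one for Tseitin formulas~\cite{BGIP} to degrees far above the degree of a refutation. High-dimensional expanders were used earlier in proof complexity in~\cite{DFHT}.

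\subsection{The formula}

Cochains have coefficients in $\bbF_2$, the coboundary map is $\delta$, and $|\cdot|$ is Hamming weight. We use the existence of bounded-degree cosystolic expanders~\cite{KKL,EK}, in the following form. There is a constant $c\ge2$ such that, for infinitely many $k$, there is a connected pure $2$-dimensional simplicial complex on $k$ vertices with these properties.
\begin{itemize}
\item Each vertex lies in at most $c$ edges and at most $c$ triangles.
\item Each $0$- or $1$-cochain $\varphi$ is within distance $c|\delta\varphi|$ of a cocycle.
\item Each $1$-cocycle of weight less than $k/c$ is a coboundary.
\end{itemize}
The cited papers use weighted norms, which in bounded degree agree with normalised Hamming weight up to constant factors.

Fix a vertex $o$. Let $\Phi$ be the CNF stating that $\sum_{e\ni v}x_e\equiv[v=o]\pmod2$ for each vertex $v$, with one clause for each wrong assignment to the edges at $v$. The sites are the triangles, and the scope of $x_e$ is the set of triangles containing $e$. Let $T_{k,n}=\Phi^{[n]}$. All axioms have scopes of size at most $c$. The hypothesis on the field says that its characteristic is $0$ or greater than $n$.

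Put $\chi_e=1-2x_e$ and $P_v=(-1)^{[v=o]}\prod_{e\ni v}\chi_e$. Together with the Boolean axioms $(\chi_e^2-1)/4$ for $e\ni v$, the clauses at $v$ generate the same ideal as $P_v-1$, since both ideals are radical and have the same zeros. So $P_v-1$ has a derivation $D_v$ of constant size. Let $y_e$ be the placeholder of the Boolean axiom for $x_e$. As $\prod_vP_v=-\prod_e\chi_e^2$, the polynomial
\[
\tfrac12\Bigl(\prod_v(P_v-D_v)+\prod_e(\chi_e^2-4y_e)\Bigr)
\]
is a certificate for $\Phi$. Using it in a single frame proves part~(1).

For part~(2), put $w_0=2\varepsilon k$, $w=w_0+2c$ and $\theta=6c^2w$. Choose $\varepsilon$ small and $k$ large, so that $(c+10)\theta<k$. Suppose that a certificate $C$ of degree at most $n-2$ has a reduced symmetric circuit of orbit size less than $n^{\varepsilon k}$. By Lemma~\ref{lem:support}, $|S(h)|\le w_0$ for every gate $h$.

\subsection{Patterns}

A \emph{pattern} $F$ has a finite set of \emph{nodes}, each placed at a site, and a finite multiset of \emph{hyperedges}. A hyperedge consists of a variable or placeholder $\xi$ of $\Phi$, called its \emph{symbol}, and one node at each site of $\scope(\xi)$. Nodes may carry labels from $[n]$, which are distinct within each site.

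A map from the nodes to $[n]$ turns each hyperedge into a variable or placeholder of $T_{k,n}$. Let $\hom(F)$ be the sum, over all maps that extend the labels, of the product of these variables.

For a set $A$ of hyperedges, consider the nodes that are incident with $A$ and are also labelled or incident with a hyperedge outside $A$. Let $\bd(A)$ be the set of their sites. A \emph{decomposition} of $F$ is a binary tree of \emph{parts}: the root is the set of all hyperedges, each inner part is the disjoint union of its two children, and the leaves are singletons. Its \emph{width} is the maximum of $|\bd(A)|$ over its parts. The width of $F$ is the least width of a decomposition, and is $0$ if $F$ has no hyperedges.

\begin{lemma}\label{lem:patterns}
$C$ is a linear combination of polynomials $\hom(F)$, where $F$ is unlabelled and has no isolated nodes, at most $n-2$ hyperedges, and width at most $w_0$.
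\end{lemma}
\begin{proof}
Work modulo the monomials of degree greater than $n-2$. For $|S|\le w_0$, let $\mathcal P_S$ be the span of the $\hom(F)$ as in the statement, except that labels are allowed at the sites in $S$.

The space $\mathcal P_S$ is a ring. To multiply two patterns, identify equally labelled nodes at each site and join the decompositions under a new root. The boundary of the new root lies in $S$, and the other boundaries are unchanged.

Averaging over the factor $\Alt_n$ at a site $\sigma$ maps $\mathcal P_S$ into $\mathcal P_{S\setminus\{\sigma\}}$. Indeed, at most $n-2$ nodes at $\sigma$ are labelled, and $\Alt_n$ is $(n-2)$-transitive. So the average is a multiple of the sum over all injective relabellings of these nodes. By M\"obius inversion, this sum is a combination of patterns obtained by identifying some of these nodes and removing their labels. No boundary grows in this process.

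We show by induction that each gate $h$ lies in $\mathcal P_{S(h)}$. A constant is a multiple of $\hom(\emptyset)$, and a variable is a single labelled hyperedge. For an inner gate, let $H$ be the product of the factors outside $S(h)$. It fixes $h$, so the children of $h$ form a multiset of $H$-orbits. Write the members of one orbit as $a+g_1,\dots,a+g_m$, where $a$ is their common constant term. The power sum $\sum_ig_i^j$ is $m$ times the $H$-average of $g_1^j$. By induction and the two closure properties, it lies in $\mathcal P_{S(h)}$. This deals with the sum of the orbit. Its product is $\sum_ja^{m-j}e_j(\vec g)$, where only $j\le n-2$ matters. By Newton's identities, the product lies in $\mathcal P_{S(h)}$ as well.

The output gate has $S(h)=\emptyset$. Each $\hom(F)$ is homogeneous and $\deg C\le n-2$, so the resulting congruence is an equality.
\end{proof}

\subsection{The functional}

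A \emph{$\chi$-pattern} is an unlabelled pattern whose symbols are the $\chi_e$. Its homomorphism polynomial is taken in the variables $\chi_{e,\nu}=1-2x_{e,\nu}$. It is \emph{even} if each node lies in an even number of hyperedges.

Let $F$ be an even $\chi$-pattern with hyperedge set $E$. For $A\subseteq E$, let $\varphi(A)$ be the $1$-cochain that counts, modulo $2$, the hyperedges in $A$ with each symbol. The value of $\delta\varphi(A)$ at a triangle is the sum of the $A$-degrees of the nodes at that site. Hence $\delta\varphi(A)$ is supported on $\bd(A)$. Call a $0$-cochain $\psi$ a \emph{potential} of $A$ if
\[
|\varphi(A)+\delta\psi|\le c\,|\delta\varphi(A)|.
\]
The zero cochain is a potential of the empty set and of every singleton. For sets whose boundaries have at most $2w$ sites, the following hold.
\begin{itemize}
\item[(P1)] Two potentials of the same set are at distance at most $\theta$ or at least $k-\theta$.
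\item[(P2)] If $\psi_1,\psi_2$ are potentials of $A_1,A_2$, then $A=A_1\uplus A_2$ has a potential within distance $\theta$ of $\psi_1+\psi_2$.
\end{itemize}
For (P1), the sum of the two potentials has a coboundary of weight at most $4cw$, so it is within $4c^2w$ of a constant. For (P2), the cochain $\varphi(A)+\delta(\psi_1+\psi_2)$ has weight at most $4cw$ and lies within $c|\delta\varphi(A)|\le2cw$ of a cocycle $\zeta$. Then $|\zeta|\le6cw<k/c$, so $\zeta=\delta\psi'$, and we can choose $|\psi'|\le6c^2w=\theta$. Take $\psi_1+\psi_2+\psi'$.

A \emph{run} on a decomposition of width at most $w$ assigns $0$ to the leaves and uses (P2) at the inner parts. Since $\bd(E)=\emptyset$, its result $\psi_F$ satisfies $\delta\psi_F=\varphi(E)$.

\begin{lemma}\label{lem:unique}
The result $\psi_F$ depends neither on the decomposition nor on the run.
\end{lemma}
\begin{proof}
Take runs on two decompositions $\mathcal T$ and $\mathcal T'$. For parts $A\in\mathcal T$ and $U\in\mathcal T'$ we have $\bd(A\cap U)\subseteq\bd(A)\cup\bd(U)$. For each $U$, define potentials $\psi(A,U)$ of $A\cap U$ by recursion along $\mathcal T$. Start with $0$ at the leaves and use (P2), making no correction when one child of $A$ misses $U$. For $U=E$ use the given run. If $U$ is a leaf, then $\psi(E,U)=0$.

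Let $U$ have children $U_1,U_2$. We claim that $\psi(A,U)$ is within $2\theta$ of $\psi(A,U_1)+\psi(A,U_2)$ for all $A$. This is clear at the leaves. At an inner part, three uses of (P2) and two uses of the induction hypothesis bound the distance by $7\theta$. By (P2), some potential of $A\cap U$ is within $\theta$ of the sum. It is within $8\theta<k-\theta$ of $\psi(A,U)$, and hence within $\theta$ by (P1). The claim follows.

Let $\psi'(U)$ be the run on $\mathcal T'$. By induction along $\mathcal T'$, the potentials $\psi(E,U)$ and $\psi'(U)$ are within distance $\theta$: the claim, the induction hypothesis and (P2) give the bound $5\theta$, and (P1) improves it. At $U=E$ the two have the same coboundary, so they differ by a constant. As $\theta<k$, they are equal.
\end{proof}

For a $\chi$-pattern $F$ of width at most $w$ with $m$ nodes, let
\[
\val(F)=n^m(-1)^{\psi_F(o)}\ \text{ if $F$ is even},\qquad\val(F)=0\ \text{ otherwise}.
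\]
Here $\psi_F=0$ if there are no hyperedges.

The polynomials $\hom(F)$, for non-isomorphic $\chi$-patterns without isolated nodes and with at most $n$ nodes per site, are linearly independent. To see this, take a pattern with the most nodes in a dependency, and a map that is injective at each site. Its monomial occurs for no other pattern in the dependency. Its coefficient is the number of automorphisms of the pattern, which divides a power of $n!$ and so is non-zero. An isolated node multiplies both $\hom$ and $\val$ by $n$. Hence there is a linear functional $\Lambda$ with $\Lambda(\hom(F))=\val(F)$ for all $\chi$-patterns of width at most $w$ with at most $n$ nodes per site. In particular, $\Lambda(1)=1$.

We finish by showing that $\Lambda(C(\vec x,\vec f))=0$. Expand $C$ by Lemma~\ref{lem:patterns}. The patterns without placeholders add up to $C(\vec x,\vec0)=0$, so we drop them. Now substitute $x=(1-\chi)/2$ and $\vec y=\vec f$. This replaces each hyperedge by a linear combination of multisets of $\chi$-hyperedges on its own nodes. The resulting patterns have at most $n-2$ nodes per site and width at most $w_0+c$.

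Fix a pattern of $C$ and a hyperedge in it whose symbol is the placeholder of an axiom $\tau$. Fix one term in the replacement of every other hyperedge, and call the result $F'$. For a monomial $m$ in the $\chi$-variables of $\tau$, let $F'+m$ be obtained by putting $m$ in place of the chosen hyperedge. Extend $\lambda(m)=\val(F'+m)$ linearly. It suffices to show that $\lambda(\tau)=0$.

Let $m'$ be $\chi_e^2$ or, if $\tau$ is a clause at $v$, the product $\prod_{e\ni v}\chi_e$. Each triangle at $v$ has exactly two edges at $v$. So $F'+mm'$ is even if and only if $F'+m$ is. Suppose that they are even. Decompose $F'+mm'$ by splitting $m'$ from the rest at the root; this has width at most $w$. The part $F'+m$ receives the potential $\psi_{F'+m}$. The part $m'$ has $\varphi=0$ or $\varphi=\delta1_v$, respectively. Its potential has weight at most $c\theta<k-1$, so it is $0$ or $1_v$, respectively. No correction is needed at the root. By Lemma~\ref{lem:unique},
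\[
\lambda(m\chi_e^2)=\lambda(m)\qquad\text{and}\qquad\lambda(mP_v)=\lambda(m),
\]
and these equalities are trivial if the patterns are not even. So $\lambda$ vanishes on the ideal generated by the $\chi_e^2-1$ and, in the case of a clause, $P_v-1$. This ideal contains $\tau$. Thus $\Lambda(C(\vec x,\vec f))=0$, which contradicts $C(\vec x,\vec f)=1$. \qed

\section{Feasible interpolation}\label{app:interpolation}

We prove Theorem~\ref{thm:interpolation}. The construction combines the way parities are hidden in~\cite{CFI} with the idea of a locally computable randomised encoding~\cite{AIK}.

\subsection{The formula}

First express $A$ by equations over $\bbF_2$, indexed by $c$, of the form
\begin{equation}\label{eq:quad}
a_ia_j+a_l=r_c .
\end{equation}
Here $i,j,l$ depend on $c$ and need not be distinct, and $r_c$ is a constant or one of the variables $\vec p$. This is possible after writing $A$ as a circuit of NAND gates. Indeed, $a_0a_1+a_0=1$ forces $a_1=0$. Then $a_1a_1+a_l=r_c$ sets $a_l$ to a constant or a shared variable, and $a_ia_j+a_l=1$ is a NAND gate.

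Let $L=|\vec p|+2$. Let $K_d$ be the $d$-th tensor power of the chain complex over $\bbF_2$ of the path on $[L]$, with boundary map $\partial$. This is the $d$-dimensional grid, and its cells are $d$-tuples of vertices and edges of the path. We use $K_2$ and $K_4=K_2\otimes K_2$, and fix a vertex $o$ of $K_2$.

A \emph{configuration} $\kappa=(t,z)$ consists of a $0$-chain $t_i$ of $K_2$ for each $a_i$ and a $1$-chain $z_c$ of $K_4$ for each equation. Its \emph{defects} are
\[
\dft_c(\kappa)=\partial z_c+t_i\otimes t_j+t_l\otimes o+r_c\,o\otimes o .
\]
It is a \emph{solution} if all defects vanish. Each coefficient of a defect depends on boundedly many entries of $\kappa$. So being a solution is expressed by a CNF $\Phi$ of bounded width in these entries and $\vec p$.

A solution of~\eqref{eq:quad} gives the solution $t_i=a_io$, $z=0$. Conversely, let $a_i$ be the sum of the coefficients of $t_i$. Summing the coefficients of $\dft_c(\kappa)=0$ gives~\eqref{eq:quad}. This only rearranges parities of polynomially many terms, so it has a polynomial-size Frege proof, as does the passage from~\eqref{eq:quad} to $A$. The formula $\widehat A$ will be a framing of $\Phi$, so it contains a copy of $\Phi$. This proves unsatisfiability of $\widehat A\wedge B$ and part~(1).

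A \emph{move} $g=(\alpha,\beta)$ consists of $1$-chains $\alpha_i$ of $K_2$ and $2$-chains $\beta_c$ of $K_4$. It transforms configurations by
\[
t_i\mapsto t_i+\partial\alpha_i,\qquad
z_c\mapsto z_c+\alpha_i\otimes t_j+(t_i+\partial\alpha_i)\otimes\alpha_j+\alpha_l\otimes o+\partial\beta_c .
\]
Expanding shows that moves preserve all defects. Using $\partial(\alpha_i\otimes\alpha'_j)=\partial\alpha_i\otimes\alpha'_j+\alpha_i\otimes\partial\alpha'_j$, one checks that applying $(\alpha',\beta')$ and then $(\alpha,\beta)$ is the move
\begin{equation}\label{eq:compose}
\bigl(\alpha+\alpha',\ (\beta_c+\beta'_c+\alpha_i\otimes\alpha'_j)_c\bigr).
\end{equation}

The sites are the pairs $(i,e)$ with $e$ an edge of $K_2$, and the pairs $(c,f)$ with $f$ a $2$-cell of $K_4$. We call $e$ or $f$ the cell of the site. Let $\Omega=\bbF_2^3$, with coordinates written as superscripts. A frame $\omega$ defines the move $g(\omega)$ with
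\[
\alpha_i(e)=\omega^1_{i,e},\qquad
\beta_c(f)=\begin{cases}\omega^1_{c,f}+\omega^2_{c,f}\,\alpha_i(e)&\text{if $f=e\otimes e'$ for edges $e,e'$,}\\ \omega^1_{c,f}&\text{otherwise.}\end{cases}
\]
Each entry $\xi$ of $g(\omega)\kappa$ depends on $\omega$ at boundedly many sites. Let $\scope(\xi)$ consist of these. It includes a site whose cell contains the cell of $\xi$. Give $\vec p$ and $\vec b$ empty scopes, and put $\widehat A=\Phi^\Omega$.

A configuration $\kappa$ defines an assignment $x[\kappa]$, in which $x_{\xi,\nu}$ is the entry $\xi$ of $g(\omega)\kappa$ for any frame $\omega$ extending $\nu$. If $\kappa$ is a solution, then $x[\kappa]$ satisfies $\widehat A$.

\begin{lemma}\label{lem:moves}
For every move $g'=(\alpha',\beta')$ one can compute $\gamma_{g'}\in\Gamma$ such that $h(x[g'\kappa])=(\gamma_{g'}h)(x[\kappa])$ for all configurations $\kappa$ and polynomials $h$.
\end{lemma}
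\begin{proof}
Define $\tilde\omega=\gamma_{g'}\omega$ site by site. At $(i,e)$, add $\alpha'_i(e)$ to the first coordinate. At $(c,f)$ with $f=e\otimes e'$, put
\[
\tilde\omega^2=\omega^2+\alpha'_j(e'),\qquad\tilde\omega^1=\omega^1+\beta'_c(f)+\tilde\omega^2\alpha'_i(e).
\]
At the other sites $(c,f)$, add $\beta'_c(f)$ to the first coordinate. These permutations of $\Omega$ ignore the third coordinate, so they are even. By~\eqref{eq:compose}, $g(\tilde\omega)\kappa=g(\omega)g'\kappa$. Hence $x[g'\kappa]$ gives $x_{\xi,\nu}$ the value that $x[\kappa]$ gives $x_{\xi,\gamma_{g'}\nu}$.
\end{proof}

\subsection{Local views}

Fix Boolean values for $\vec p$. For $I\subsetneq[L]$, let $Z_I$ be the subcomplex of $K_2$ or $K_4$ spanned by the cells in which some coordinate is a vertex outside $I$. In $K_4$ it equals $Z_I\otimes K_2+K_2\otimes Z_I$. It shrinks as $I$ grows.

The quotient $K_d/Z_I$ is the $d$-th tensor power of the path modulo the vertices outside $I$. That complex has homology only in degree $1$, so $K_d/Z_I$ has homology only in degree $d$. The grid is contractible. By the long exact sequence, $Z_I$ is connected for $d=2,4$, and $H_1(Z_I)=0$ for $d=4$.

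Write $\kappa\equiv_I\kappa'$ if corresponding chains agree modulo $Z_I$. This relation is preserved when the same move is applied to both sides. Any two configurations satisfy $\kappa\equiv_\emptyset\kappa'$. Call $\kappa$ an \emph{$I$-solution} if its defects lie in $Z_I$. A move \emph{lies in $Z_I$} if all its chains do.

\begin{lemma}\label{lem:local}
Let $I\subseteq I'\subsetneq[L]$, and let $\kappa\equiv_I\kappa'$ be $I'$-solutions. In polynomial time one can find a move $g$ in $Z_I$ with $g\kappa\equiv_{I'}\kappa'$.
\end{lemma}
\begin{proof}
We have $t_i+t_i'\in Z_I$. Since $Z_I$ is connected and contains a vertex of $Z_{I'}$, there are $\alpha_i\in Z_I$ with $t_i+\partial\alpha_i+t'_i\in Z_{I'}$. Apply $(\alpha,0)$ to $\kappa$. This preserves the hypotheses, so we may now assume that $t_i+t_i'\in Z_{I'}$ for all $i$.

The chain $d_c=z_c+z'_c$ lies in $Z_I$, and the formula for the defects shows that $\partial d_c\in Z_{I'}$. Since $Z_{I'}$ is connected, $\partial d_c=\partial d'_c$ for some $d'_c\in Z_{I'}$. Then $d_c+d'_c$ is a $1$-cycle of $Z_I$, so it equals $\partial\beta_c$ with $\beta_c\in Z_I$. The move $(\alpha,\beta)$ is as required. All the chains can be found by Gaussian elimination.
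\end{proof}

Take a symmetric refutation of $\widehat A\wedge B$ of size $s$. If $8\log_2s\ge L$, the truth table of an interpolant has size $\poly(s)$, so assume that $8\log_2s<L$. Set all placeholders to $0$, except those for the clauses of $B$ and the Boolean axioms of $\vec b$. Call the remaining ones $\vec y_B$, and their axioms $\vec f_B$. Reduce the circuit, and substitute the values of $\vec p$. At an assignment $x[\kappa]$, each gate evaluates to a polynomial in $\vec b$ and $\vec y_B$.

For a gate $h$, let $I(h)$ be the set of vertices of the path that occur, as a coordinate or as an endpoint of a coordinate, in the cell of a site in $S(h)$. It is constant on orbits. By Lemma~\ref{lem:support}, $|I(h)|\le6|S(h)|\le4\log_2s$. So the union of two such sets is a proper subset of $[L]$.

No cell of a site in $S(h)$ belongs to $Z_{I(h)}$. If $e\otimes e'$ is such a cell, then $e$ and $e'$ do not belong to $Z_{I(h)}$ either. Hence, if a move $g$ lies in $Z_{I(h)}$, the formulas in Lemma~\ref{lem:moves} show that $\gamma_g$ is trivial on $S(h)$. It therefore fixes $h$.

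\begin{lemma}\label{lem:view}
Let $\kappa\equiv_{I(h)}\kappa'$ be solutions. Then $h(x[\kappa])=h(x[\kappa'])$. Moreover, for every $\Gamma$-orbit $O$ of gates, the children of $h$ in $O$ have the same multiset of values at $x[\kappa]$ and at $x[\kappa']$.
\end{lemma}
\begin{proof}
We use induction on the height of $h$. If $h$ is $x_{\xi,\nu}$, then $S(h)=\scope(\xi)$, so the cell of $\xi$ is not in $Z_{I(h)}$. The claim follows from $g(\omega)\kappa\equiv_{I(h)}g(\omega)\kappa'$. The other inputs do not depend on $\kappa$.

For an inner gate it suffices to prove the second statement. Lemma~\ref{lem:local} gives a move $g$ in $Z_{I(h)}$ with $g\kappa\equiv_{I(h)\cup I(O)}\kappa'$. For each child $h'\in O$, induction and Lemma~\ref{lem:moves} give
\[
h'(x[\kappa'])=h'(x[g\kappa])=(\gamma_gh')(x[\kappa]).
\]
Since $\gamma_g$ fixes $h$, it permutes these children and preserves their multiplicities.
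\end{proof}

\subsection{Evaluation without a witness}

For each $I$ we can write down an $I$-solution $\kappa_I$: let $t=0$, and let $z_c$ be $r_c$ times a path from $o\otimes o$ to a vertex of $Z_I$. We use these to rewire the circuit.

Replace each input gate $h=x_{\xi,\nu}$ by its value under $x[\kappa_{I(h)}]$. For an inner gate $h$ and an orbit $O$ that contains children of $h$, put $I'=I(h)\cup I(O)$. Apply Lemma~\ref{lem:local} twice, with the empty set as the smaller set, to find moves $g_1,g_2$ with
\[
g_1\kappa_{I'}\equiv_{I(h)}\kappa_{I(h)},\qquad g_2\kappa_{I(O)}\equiv_{I(O)}g_1\kappa_{I'} .
\]
Replace each wire from $h'\in O$ to $h$ by a wire from $\gamma_{g_2}h'$. Gates in one orbit have the same height, so the result is a circuit $D_{\vec p}(\vec b,\vec y_B)$. The action of $\Gamma$ on the gates can be computed from the inputs upwards. So $D_{\vec p}$ can be constructed in polynomial time from $\vec p$ and the refutation.

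Suppose that $A(\vec p,\cdot)$ is satisfiable, so that a solution exists. By Lemma~\ref{lem:local}, for each $I$ there is a solution $\kappa_I^*\equiv_I\kappa_I$. We claim that each gate $h$ of $D_{\vec p}$ computes $h(x[\kappa^*_{I(h)}])$. This is clear for inputs. For $h$ and $O$ as above, the solution $\kappa=g_1\kappa^*_{I'}$ satisfies
\[
\kappa\equiv_{I(h)}\kappa^*_{I(h)}\qquad\text{and}\qquad\kappa\equiv_{I(O)}g_2\kappa^*_{I(O)} .
\]
By Lemma~\ref{lem:view}, we may compute the values of the children in $O$ at $x[\kappa]$ instead of $x[\kappa^*_{I(h)}]$. By Lemmas~\ref{lem:view} and~\ref{lem:moves}, the value of such a child $h'$ is $(\gamma_{g_2}h')(x[\kappa^*_{I(O)}])$. By induction, this is what the new wire supplies. The claim follows.

Now consider
\[
\Delta_{\vec p}(\vec b)=D_{\vec p}\bigl(\vec b,\vec f_B(\vec p,\vec b)\bigr)-D_{\vec p}(\vec b,\vec0).
\]
If $A(\vec p,\cdot)$ is satisfiable, then $D_{\vec p}$ is the certificate evaluated at a satisfying assignment of $\widehat A$, where all the omitted axioms vanish. So $\Delta_{\vec p}$ is the constant polynomial $1$. If $B(\vec p,\vec b^*)$ holds, then $\vec f_B(\vec p,\vec b^*)=\vec0$, and so $\Delta_{\vec p}(\vec b^*)=0$.

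Testing whether $\Delta_{\vec p}=1$ therefore computes an interpolant. The degree of $\Delta_{\vec p}$ is at most exponential. So the test can be done by evaluation at a random point of an extension field of polynomial degree. Amplifying the test and fixing its random bits gives a Boolean circuit of the required size. \qed

\section{Linear refutations in positive characteristic}\label{app:charp}

We prove Theorem~\ref{thm:charp}. Let $X$ be a square matrix of variables with row set $R=[n]\times\bbZ_p$, and let $w_a$, $a\in\bbZ_p$, be further variables. The group $\Gamma=\bbZ_p^n\rtimes\Sym_n$ permutes the rows as the wreath product. An element with vector $v\in\bbZ_p^n$ maps $w_a$ to $w_{a+\sum_iv_i}$.

The axioms of $\F_n$ are the Boolean axioms, the entries of $X^{\mathsf T}X-\mathrm{Id}$, and the polynomials $w_a$ and $w_a-1$. Call the placeholders of the latter $y_a$ and $y'_a$. Then $\prod_a(y_a-y'_a)$ is a symmetric refutation of constant size.

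\paragraph{Existence.} Let $m$ be the diagonal monomial of $X$. Then $\det(X)^2=\sum_{\pi\in\Sym(R)}\pi(m\det X)$. Grouping by cosets gives $\det(X)^2=\sum_{\gamma\in\Gamma}\gamma q$ for some polynomial $q$. So $\sum_\gamma\gamma\bigl(q\cdot(y_0-y'_0)\bigr)$ is invariant and linear, and it derives $\det(X)^2$.

Moreover, $1-\det(X)^2=1-\det(X^{\mathsf T}X)$ is a polynomial without constant term in the entries of $X^{\mathsf T}X-\mathrm{Id}$. These are fixed by $\Gamma$, so this polynomial also has an invariant linear derivation. The sum of the two derivations, written as a sum of monomials, is a symmetric linear refutation.

\paragraph{Lower bound.} Suppose that a symmetric linear refutation has orbit size less than $2^{n/4}$. Let $g_a(X)$ be the coefficient of $y'_a$ at $\vec w=\vec0$. Evaluating the certificate at $X=\mathrm{Id}$ and $\vec w=\vec 0$ gives $\sum_ag_a(\mathrm{Id})=-1$. We show that $g_0$ is invariant under $\bbZ_p^n$. This group permutes the $g_a$ transitively, so they are then all equal, and their sum is $0$. That is a contradiction.

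Setting $y'_0=1$, and all other placeholders and all $w_a$ to $0$, gives a circuit for $g_0$. It is symmetric under $\Sym_n$ and under the vectors with sum zero. Reduce it. For $\Delta\subseteq[n]$, let $V_\Delta$ be the group of vectors with sum zero that vanish on $\Delta$. We claim that each gate $h$ is fixed by some $V_{\Delta(h)}$ with $|\Delta(h)|<n/4$.

For $n\ge10$ and $r=\lfloor n/4\rfloor$, a subgroup of $\Alt_n$ of index less than $\binom nr$ contains $\Alt([n]\setminus\Delta)$ for some $|\Delta|<r$~\cite[Theorem~5.2A]{DM}. Since $\binom nr\ge2^{n/4}$, this applies to the stabiliser of $h$. The vectors in $V_\Delta$ that fix $h$ form an $\Alt([n]\setminus\Delta)$-invariant subgroup of index less than $2^{n/4}$. It has more than $p$ elements, so it contains a vector that is not constant outside $\Delta$. Subtracting its image under a suitable $3$-cycle leaves a non-zero vector with at most three non-zero entries. Take a double transposition that moves just one of these entries. Subtracting the image under it leaves a non-zero multiple of a difference of two unit vectors. By $2$-transitivity, the subgroup is all of $V_\Delta$. This proves the claim. For the output gate we take $\Delta(h)=\emptyset$.

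Finally, we show by induction that the polynomial at $h$ is invariant under \emph{all} vectors that vanish on $\Delta(h)$. This is clear for inputs. For an inner gate, consider the $V_{\Delta(h)}$-orbit of a child $h'$, and choose $i\notin\Delta(h)\cup\Delta(h')$. By induction, the $i$-th unit vector fixes the polynomial at $h'$. It commutes with $V_{\Delta(h)}$, so it fixes every polynomial in the orbit. Together with $V_{\Delta(h)}$ it generates all vectors that vanish on $\Delta(h)$. These therefore preserve the sum and the product of the orbit. At the output gate we obtain the invariance of $g_0$. \qed

\end{document}
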